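\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Deviations on all scales for the current and tagged particle]{Deviations on all scales for the current and tagged particle in the symmetric simple exclusion process}
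\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the deviations of the current and of a tagged particle in the one dimensional symmetric simple exclusion process on every scale above that of the central limit theorem. Deviation principles were known for values of order at most $\sqrt t$. For the current we prove a single estimate covering all larger values. It gives a cubic rate function up to order $t$, and at order $t$ a large deviation principle with decay rate $t^2$ whose rate function is expressed by complete elliptic integrals. For the tagged particle we compute $\P(X(t)=x)$ up to a factor $1+o(1)$, uniformly over all $x\in\Z$. The proofs use the spectrum of a truncated Bessel semigroup.
\end{abstract}

\maketitle

\section{Introduction}

A particle moving among others which it cannot overtake is a basic example of a non-Markovian motion inside a Markovian system. The standard lattice model is the one dimensional symmetric simple exclusion process (SSEP). Each particle tries to jump to each neighboring site at rate $1/2$, and succeeds only if that site is empty.

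Start from the Bernoulli measure of density $\rho\in(0,1)$, with a \emph{tagged} particle at the origin. Its position $X(t)$ and the current $J(t)$ across the bond $(-1,0)$ have Gaussian fluctuations of order $t^{1/4}$ \cite{Arr,PS}. Xue and Zhao \cite{XZ} proved moderate deviation principles for both, with quadratic rate functions. In their notation $t=TN^2$, and the deviations have size $a_N$ with $\sqrt N\ll a_N\ll N$. For $a_N=N$, large deviation principles are due to Sethuraman and Varadhan \cite{SV}, and the rate functions were computed by Derrida and Gerschenfeld \cite{DG} and by Imamura, Mallick and Sasamoto \cite{IMS}. All these results stay within the diffusive scale.

Our first contribution is to remove the upper restriction on $a_N$. Theorem \ref{thm:all} gives the decay rate and the rate function of both quantities for every $a_N\gg\sqrt N$. Beyond the diffusive scale the current is no longer comparable to $\rho X(t)$: a current of order $t$ has probability $e^{-ct^2}$, while a displacement of order $t$ has probability $e^{-ct}$. The starting observation is that
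\[
\log\P(J(t)\ge k)\approx\log\lambda_1+\dots+\log\lambda_k ,
\]
where the $\lambda_j$ are the eigenvalues of the planar heat kernel acting on radial functions in a disc. We estimate all these eigenvalues by potential theory and obtain Theorem \ref{thm:current}.

Our second contribution is to replace logarithmic asymptotics by exact ones. Theorem \ref{thm:sharp} gives the law of $X(t)$ with vanishing relative error at every site of $\Z$, and that of $J(t)$ for values of order at most $\sqrt t$. In particular it sharpens the theorem of \cite{XZ} in its own range. We do not find the prefactor for the current when $k\gg\sqrt t$. There we only determine the logarithm of the probability, with an explicit error term.

\medskip

{\it Related work}. Moderate deviations were extended to sample paths in \cite{XZ2} and to weak asymmetry in \cite{XZ3}, still for $a_N\ll N$. A cubic tail of the diffusive rate function of the current was found in \cite{DG} and studied in \cite{SV,MS,VMS}. There $t\to\infty$ is taken first, with $k/\sqrt t$ fixed. Our results show that the cubic law with the constant of \cite{DG} holds for $\sqrt t\ll k\ll t$, and describe what replaces it afterwards.

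Our input from integrable probability is the determinant formula of \cite{DG,IMS}. Representations of exclusion observables by independent Bernoulli variables go back to Liggett \cite{Lig}. Borodin and Olshanski \cite{BO} related exclusion processes to determinantal ensembles, and a squared Bessel kernel on a finite interval appears in the work of B\'enichou and Grabsch \cite{BG} on SSEP correlations. Weighted Bessel determinants are studied in \cite{BE,Ruz,FT}. The occurrence of elliptic integrals in the exponential decay of eigenvalues goes back to Widom \cite{Wid}, and our estimates follow the pattern of weighted polynomial approximation \cite{ST}. The two-term trace expansion uses ideas of Kac \cite{Kac} and of Laptev and Safarov \cite{LS}.

\medskip

Section \ref{sec:results} recalls the determinant formula and states the results. Theorems \ref{thm:current} and \ref{thm:sharp} are proved in Sections \ref{sec:current} and \ref{sec:sharp}. Theorem \ref{thm:all} is deduced from them in Section \ref{sec:all}.

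\section{Notation and Results}\label{sec:results}

The SSEP $\{\eta_t\}$ is the Markov process on $\{0,1\}^\Z$ with generator
\[
\mathcal Lf(\eta)=\frac12\sum_{x\in\Z}\{f(\eta^{x,x+1})-f(\eta)\},
\]
where $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged. Let $\nu_\rho$ be the Bernoulli product measure and $\nu_\rho^*=\nu_\rho(\cdot\mid\eta(0)=1)$. Unless stated otherwise, $\P$ and $\E$ refer to the initial law $\nu_\rho^*$. Let $X(t)$ be the position of the particle started at $0$, and $J(t)$ the net number of particles that have crossed from $-1$ to $0$. Put
\[
\tau=t/2,\qquad\chi=\rho(1-\rho),\qquad c_\rho=-\log(1-\rho),
\]
\[
\omega(\theta)=2\chi(\cosh\theta-1),\qquad m(\theta)=1-\rho+\rho e^{-\theta}.
\]
Note that $m(\theta)m(-\theta)=1+\omega(\theta)$. Let $S_t$ be the simple symmetric random walk with total jump rate one, and set
\[
\mu_x=\mu_x(t)=E(S_t-x)^+,\qquad h(v)=v\operatorname{arsinh}v+1-\sqrt{1+v^2}.
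\]
We write $\mathrm J_x,\mathrm I_x$ for the Bessel functions, and $[z^n]$ for the coefficient of $z^n$. Positive constants $c,C$ may change from line to line, and never depend on $t,k,x$.

\subsection{The determinant formula.} Let $H_{u,x}$ be the number of particles going from $(-\infty,u]$ at time $0$ to $(x,\infty)$ at time $t$, minus the number going from $(u,\infty)$ to $(-\infty,x]$. Put $G_x(z)=\E_{\nu_\rho}[z^{H_{0,x}}]$.

\begin{theorem}[{\cite[Theorem 1.1]{IMS}}]\label{thm:IMS}
For $x\ge0$ and $\theta\in\mathbb C$, we have $G_x(e^\theta)=m(\theta)^xD_x(\omega(\theta))$. Here $D_x(\omega)=\det(1+\omega K)$, and $K$ is the kernel
\[
K(\xi_1,\xi_2)=\frac{\xi_1^x\,e^{\tau(\xi_1+1/\xi_1-2)}}{\xi_1\xi_2+1-2\xi_2}
\]
on a small circle around the origin, with the measure $d\xi/2\pi i$.
\end{theorem}

The time variable of \cite{IMS} is our $\tau$, and their height function is $-H_{0,x}$.

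\subsection{Deviations for the current and tagged particle.} We first define the rate functions. For $\kappa\in(0,1)$, let $\sK,\sE$ be the complete elliptic integrals of the first and second kind with modulus $\kappa$. Let $\sK',\sE'$ be those with modulus $\kappa'=\sqrt{1-\kappa^2}$, and let $\sD=\sK-\sE$. By Lemma \ref{lem:s}, the equations
\begin{equation}\label{param}
\alpha=\frac{\kappa^2\sK^2}{\sD^2}-1,\qquad s=2\pi\,\frac{\kappa^2\sK\sK'-\sD\sE'}{\sD^2}
\end{equation}
define a function $s(\alpha)$ on $(0,\infty)$. Put $\Phi(\alpha)=\int_0^\alpha s$. Equivalently, $\Phi(0)=\Phi'(0)=0$ and $\Phi''=2\pi\sK'/\sK$. For $y\ge0$, let
\begin{gather*}
A(y,\omega)=\frac1\pi\int_0^\infty\frac{p^2}{p^2+y^2}\log\big(1+\omega e^{-(p^2+y^2)/2}\big)\,dp,\qquad
\Lambda(y,\theta)=A(y,\omega(\theta))+y\log m(\theta),\\
\cI(y)=-\min_{\theta\in\R}\Lambda(y,\theta),\qquad \cJ(u)=\max_{\theta\in\R}\{u\theta-\Lambda(0,\theta)\}.
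\end{gather*}
The function $\Lambda(y,\cdot)$ is strictly convex, and we denote its minimizer by $\theta_y$. Up to normalization, $\cI$ and $\cJ$ are the rate functions of \cite{IMS} and \cite{DG}.

\begin{theorem}\label{thm:all}
Fix $T>0$. The sequences $J(TN^2)/a_N$ and $X(TN^2)/a_N$ satisfy large deviation principles on $\R$ with the following decay rates and good rate functions of $\alpha\in\R$.
\begin{center}\small\renewcommand{\arraystretch}{2.1}
\begin{tabular}{c|cc|cc}
scale&decay rate of $J$&rate function&decay rate of $X$&rate function\\\hline
$\sqrt N\ll a_N\ll N$&$a_N^2/N$&$\dfrac{\sqrt{2\pi}\,\alpha^2}{4\chi\sqrt T}$&$a_N^2/N$&$\dfrac{\sqrt{2\pi}\,\rho\alpha^2}{4(1-\rho)\sqrt T}$\\
$a_N=N$&$N$&$\sqrt T\cJ(\alpha/\sqrt T)$&$N$&$\sqrt T\,\cI(|\alpha|/\sqrt T)$\\
$N\ll a_N\ll N^2$&$a_N^3/N^2$&$\dfrac{\pi^2|\alpha|^3}{6T}$&$a_N$&$c_\rho|\alpha|$\\
$a_N=N^2$&$N^4$&$\dfrac{T^2}4\Phi\Big(\dfrac{2|\alpha|}T\Big)$&$N^2$&$c_\rho|\alpha|+Th(\alpha/T)$\\
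$a_N\gg N^2$&$a_N^2\log(a_N/N^2)$&$\alpha^2$&$a_N\log(a_N/N^2)$&$|\alpha|$
\end{tabular}
\end{center}
\end{theorem}

The first row is the result of \cite{XZ}, and the second is that of \cite{SV,DG,IMS}. The last three rows are new. For the current they come from one estimate, which does not require equilibrium.

\begin{theorem}\label{thm:current}
Let the initial law be a product measure whose densities at all sites $x\ne0$ lie in $[\varepsilon,1-\varepsilon]$. There is $C=C(\varepsilon)$ such that, for all $t\ge2$ and all integers $k\ge\sqrt t$,
\[
\Big|\log\P\big(\pm J(t)\ge k\big)+\frac{t^2}4\,\Phi\Big(\frac{2k}t\Big)\Big|\le Ck\log\Big(2+\frac{k^2}t\Big).
\]
\end{theorem}

For the exact asymptotics we need two more functions:
\[
B(w)=\frac1{4\pi}\int_0^w\operatorname{Li}_{1/2}(-v)^2\,\frac{dv}v,\qquad
\Theta(w)=\sum_{n\ge0}\frac{w^n}{n!\,(n+1)!}=\frac{\mathrm I_1(2\sqrt w)}{\sqrt w}.
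\]
Here $\operatorname{Li}_{1/2}(w)=\sum_{n\ge1}w^n/\sqrt n$, continued to $\mathbb C\setminus[1,\infty)$. Since $X(t)$ is symmetric, it suffices to consider $x\ge0$.

\begin{theorem}\label{thm:sharp}
Let $x\ge0$ and $k$ be integers, and let $y=x/\sqrt t$. The following equivalences hold as $t\to\infty$, uniformly in the stated ranges.

{\rm(i)} For $y^2\le\frac32\log t$,
\[
\P(X(t)=x)\sim\frac{\sinh^2(\cI'(y)/2)}{\rho\sinh^2(\theta_y/2)}\cdot
\frac{\exp\big\{-\sqrt t\,\cI(y)+B\big(\omega(\theta_y)e^{-y^2/2}\big)\big\}}{\big(2\pi\sqrt t\,\partial_\theta^2\Lambda(y,\theta_y)\big)^{1/2}}.
\]

{\rm(ii)} For all $y^2\ge\frac32\log t$,
\[
\P(X(t)=x)\sim(1-\rho)^x\big\{P(S_t=x)+2\rho P(S_t>x)+\rho^2\mu_{x+1}\big\}\,\Theta(\rho^2x\mu_x).
\]

{\rm(iii)} For fixed $L$ and $|k|\le L\sqrt t$, with $\theta=\cJ'(k/\sqrt t)$,
\[
\P(J(t)=k)\sim\frac{\sqrt{m(-\theta)/m(\theta)}-1}{\rho(e^\theta-1)}\cdot
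\frac{\exp\big\{-\sqrt t\,\cJ(k/\sqrt t)+B(\omega(\theta))\big\}}{\big(2\pi\sqrt t\,\partial_\theta^2\Lambda(0,\theta)\big)^{1/2}}.
\]
At $y=0$ and at $k=0$, the first factors are understood as their limits $\rho$ and $1$.
\end{theorem}

\begin{remark}
Let $\sigma_X^2=\sqrt{2/\pi}\,(1-\rho)/\rho$. For $x=o(\sqrt t)$, part {\rm(i)} reads
\[
\P(X(t)=x)\sim(2\pi\sigma_X^2\sqrt t)^{-1/2}e^{-\sqrt t\,\cI(x/\sqrt t)}.
\]
This is a local Cram\'er-type theorem on the whole range of \cite{XZ}.
\end{remark}

\section{Proof of Theorem \ref{thm:current}}\label{sec:current}

\subsection{A self-adjoint kernel.} For $x\ge0$, the Hankel transform $\mathcal H_xf(r)=\int_0^\infty\mathrm J_x(2\sqrt{vr})f(v)\,dv$ is a unitary involution of $L^2(0,\infty)$. Let $\cT_x=\mathcal H_xe^{-r}\mathcal H_x$, where $e^{-r}$ acts by multiplication. By Weber's integral \cite[(10.22.67)]{DLMF}, for $n>0$ the operator $\cT_x^n$ has kernel
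\[
n^{-1}e^{-(v+w)/n}\,\mathrm I_x(2\sqrt{vw}/n).
\]
Let $\Pi$ be the projection onto $L^2(0,\tau)$, and let $\cK_x=\Pi\cT_x\Pi$ act on that space. Since $P(S_u=x)=e^{-u}\mathrm I_x(u)=2\mu_x'(u)$,
\begin{equation}\label{bulk}
\tr\Pi\cT_x^n\Pi=\mu_x(t/n).
\end{equation}
Thus $\cK_x$ has trace $\mu_x$, and its eigenvalues lie in $(0,1]$.

\begin{lemma}\label{lem:kernel}
$D_x(\omega)=\det(1+\omega\cK_x)$.
\end{lemma}

\begin{proof}
It suffices to show $\tr K^n=\tr\cK_x^n$ for $n\ge1$. With cyclic indices and $w_j=\xi_j+1/\xi_{j+1}-2$,
\[
\tr K^n=\oint\prod_{j=1}^n\frac{\xi_j^x\,d\xi_j}{2\pi i\,\xi_j}\,\frac{e^{\tau w_j}}{w_j},\qquad
\frac{e^{\tau w_j}}{w_j}=\frac1{w_j}+\int_0^\tau e^{v_jw_j}\,dv_j .
\]
Expand the product. A term containing the summand $1/w_j$ is analytic in $\xi_{j+1}$ inside the contour, because $\xi_{j+1}w_j=1+\xi_j\xi_{j+1}-2\xi_{j+1}$. Such a term therefore vanishes. In the remaining term, the $\xi_j$-integral is
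\[
\oint\frac{\xi^x\,d\xi}{2\pi i\,\xi}\,e^{v_j\xi+v_{j-1}/\xi-v_j-v_{j-1}}
=(v_{j-1}/v_j)^{x/2}e^{-v_j-v_{j-1}}\,\mathrm I_x(2\sqrt{v_jv_{j-1}}).
\]
The factors $(v_{j-1}/v_j)^{x/2}$ cancel in the product over $j$.
\end{proof}

In the rest of this section, $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of $\cK_0$. We put $\cE_k=\tau s(k/\tau)$. The main step is the following estimate.

\begin{proposition}\label{prop:eig}
For all $\tau\ge1$ and $k\ge1$, $\ |\log\lambda_k+\cE_k|\le C\log(2+k^2/\tau)$.
\end{proposition}

\subsection{The rate function and its potential.}

\begin{lemma}\label{lem:s}
The map $\kappa\mapsto\alpha$ in \eqref{param} is a decreasing bijection from $(0,1)$ onto $(0,\infty)$. We have $s(0+)=0$ and $s'(\alpha)=2\pi\sK'/\sK$, so that $s$ is increasing and convex. Moreover $\sD\asymp1/\alpha$, $\kappa^2\asymp1/(1+\alpha)$, and
\[
s'(\alpha)=\tfrac12\pi^2\alpha+O(\alpha^2)\quad(\alpha\to0),\qquad s'(\alpha)=2\log(4\alpha)+o(1)\quad(\alpha\to\infty).
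\]
\end{lemma}

\begin{proof}
By the differentiation formulas \cite[\S19.4]{DLMF}, the operator $\kappa'^2\,d/d\kappa$ sends $\sD,\ \kappa\sK,\ \kappa\sK',\ \sE'$ to $\kappa\sE,\ \sE,\ \sK'-\sE',\ \kappa(\sK'-\sE')$, respectively. Hence
\[
\kappa'^2\frac{d\alpha}{d\kappa}=\frac{2\kappa\sK\sE(\sD-\kappa^2\sK)}{\sD^3},\qquad
\kappa'^2\frac{ds}{d\kappa}=\frac{4\pi\kappa\sK'\sE(\sD-\kappa^2\sK)}{\sD^3}.
\]
The integral representations give $\sD<\kappa^2\sK$, and show that $\sK'/\sK$ decreases in $\kappa$.

As $\kappa\to1$, we have $\sK\to\infty$, and $\kappa-1$, $\sE-1$, $\sK'-\pi/2$ are all $O(e^{-\sK})$. Thus $s\to0$ and $\alpha=2/\sK+O(\sK^{-2})$. As $\kappa\to0$, we have $\sK=\pi/2+O(\kappa^2)$, $\sD\sim\pi\kappa^2/4$ and $\sK'=\log(4/\kappa)+o(1)$. Thus $\alpha\sim4/\kappa^2$. All the claims follow.
\end{proof}

In particular $\cE_k\asymp k\log(1+k/\tau)$. Now fix $k\ge1$ and $\tau\ge1$, and take $\kappa$ corresponding to $\alpha=k/\tau$. Put
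\[
M=k+\tau,\qquad b=\pi^2\tau/\sD^2,\qquad a=\kappa^2b,\qquad r_*=a\sK/\sD>b .
\]
By Lemma \ref{lem:s}, the numbers $a,b,\cE_k$ lie between $M^{-C}$ and $M^C$.

\begin{lemma}\label{lem:pot}
There is a positive measure $\nu$ on $[0,a]\cup[b,\infty)$, with density $O(r^{-1/2})$ and $\nu[0,a]=k$, such that $U(z)=-\frac12\cE_k+\int\log|1-z/r|\,\nu(dr)$ has the following properties.

{\rm(a)} $2U(r)\le\min(r-\cE_k,0)$ on $[0,\infty)$. Moreover $2U(r)=r-\cE_k$ on $[0,a]$, and $U=0$ on $[b,\infty)$.

{\rm(b)} $U(z)-2\sqrt\tau\,|\Im\sqrt z|$ is bounded on $\mathbb C$.

{\rm(c)} With $\delta=M^{-C_1}$ and $C_1$ a large constant, $|U(z)-U(z')|\le1$ whenever $|z-z'|\le2\delta$.
\end{lemma}

\begin{proof}
In the upper half-plane, let $W$ be the primitive vanishing at infinity of
\[
W'(z)=\frac{\sqrt\tau\,(r_*-z)}{z\sqrt{-z}\sqrt{a-z}\sqrt{b-z}},
\]
with principal square roots. Then $W=O(|z|^{-1/2})$ at $0$, and $W=-2\sqrt\tau(-z)^{-1/2}+O(|z|^{-3/2})$ at infinity. Let $d\varpi=\sqrt\tau\,|r(r-a)(r-b)|^{-1/2}dr$. On the intervals $(0,a)$, $(a,b)$, $(b,\infty)$, the form $W'dr$ equals $(r_*/r-1)\,d\varpi$ multiplied by $i$, $-1$, $-i$, respectively. On these intervals substitute $r=a\sin^2\phi$, $r=b(1-\kappa'^2\sin^2\phi)$ and $r=b/\sin^2\phi$. This gives
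\begin{align*}
\int_b^\infty\Big(\frac{r_*}r-1\Big)d\varpi&=\frac{2\sD}\pi\Big(\frac{r_*\sD}a-\sK\Big)=0,&
\int_a^b\Big(\frac{r_*}r-1\Big)d\varpi&=\frac{2\sD}\pi\Big(\frac{r_*\sE'}a-\sK'\Big)=1,\\
\int_0^a(r_*-r)\,d\varpi&=\frac{2\sD}\pi(r_*\sK-b\sD)=2\pi k,&
\int_a^b(r_*-r)\,d\varpi&=\frac{2\sD}\pi(r_*\sK'-b\sE')=\cE_k .
\end{align*}
The second identity uses Legendre's relation $\sK\sE'+\sE\sK'-\sK\sK'=\pi/2$. The last two use \eqref{param}.

By the first two identities, $W(b)=0$ and $W(a)=1$. On $(b,\infty)$ we have $\Re W=0$. There $\Im W$ decreases up to $r_*$ and then increases to $0$, so it is negative. On $(a,b)$, $W$ is real and decreases from $1$ to $0$. On $(0,a)$ we have $\Re W=1$ and $\Im W<0$. On $(-\infty,0)$, $W$ is real.

Set $\nu(dr)=-\frac1{2\pi}\Im W(r)\,dr$. Schwarz reflection and Cauchy's formula give $W(z)=2\int(z-r)^{-1}\nu(dr)$. So $2U$ is the real part of a primitive of $W$. Integrating by parts, the third identity gives $\nu[0,a]=k$, and the fourth gives $a+\int_a^bW\,dr=\cE_k$, that is, $U(b)=0$. This proves (a). Part (b) follows from the expansion of $W$ at infinity.

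For (c), note that $U(\zeta^2)-2\sqrt\tau\Im\zeta$ is bounded and harmonic for $\Im\zeta>0$. Its boundary values are bounded by $\cE_k$ and are $\sqrt b$-Lipschitz. So they are $\frac12$-H\"older with constant at most $M^C$, and the same is true of their Poisson integral. Finally, $U(\bar z)=U(z)$, and $|\sqrt z-\sqrt{z'}|^2\le|z-z'|$ in the closed upper half-plane.
\end{proof}

\subsection{Eigenvalue estimates.}

\begin{proof}[Proof of Proposition \ref{prop:eig}]
\emph{Step 1: the case $k\le\tau^{2/3}$.} Under the change of variable $v=|\xi|^2$, $\xi\in\R^2$, the operator $\cT_0$ becomes $e^{\Delta/4}$ on radial functions, and $\Pi$ becomes restriction to the disc of radius $\sqrt\tau$. The radial Dirichlet eigenvalues of $-\Delta$ in a disc of radius $R$ are $j_k^2/R^2$, where $j_k=\pi k+O(1)$ are the zeros of $\mathrm J_0$.

For $\|f\|=1$, Jensen's inequality gives $\langle f,e^{\Delta/4}f\rangle\ge\exp(-\|\nabla f\|^2/4)$. Applying this on the span of the first $k$ Dirichlet eigenfunctions, we get $\lambda_k\ge e^{-j_k^2/4\tau}$.

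For the upper bound, compare with the Dirichlet semigroup in the disc of radius $R=\sqrt\tau+\ell$. On the smaller disc, the difference of the two kernels is symmetric and nonnegative. Its integral in one variable is at most a Brownian exit probability, which is bounded by $Ce^{-c\ell^2}$. By Schur's test and min-max, $\lambda_k\le e^{-j_k^2/4R^2}+Ce^{-c\ell^2}$. Take $\ell=C'k/\sqrt\tau$ with $C'$ large. We obtain
\[
\log\lambda_k=-\frac{\pi^2k^2}{4\tau}+O(1+k^3/\tau^2)=-\cE_k+O(1),
\]
where the last step uses Lemma \ref{lem:s}.

\medskip
For $k>\tau^{2/3}$ we have $\log M\le C\log(2+k^2/\tau)$. Also $\cE_{k+1}-\cE_k\le C\log M$ for every $k$. It therefore suffices to prove, for all $k\ge1$ and all $k\ge6$ respectively,
\begin{equation}\label{twosided}
\lambda_{k+1}\le M^Ce^{-\cE_k},\qquad\lambda_{k-5}\ge M^{-C}e^{-\cE_k}.
\end{equation}
For $f\in L^2(0,\tau)$, the function $F=\mathcal H_0f$ is entire. Writing $\|\cdot\|$ for the norm of $L^2(0,\infty)$, we have
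\begin{equation}\label{PW}
\|F\|=\|f\|,\qquad\langle f,\cK_0f\rangle=\int_0^\infty e^{-r}|F(r)|^2dr,\qquad|F(z)|\le\sqrt\tau\,\|f\|\,e^{2\sqrt\tau|\Im\sqrt z|}.
\end{equation}
Conversely, an entire function $F\in L^2(0,\infty)$ is of this form if $F(\zeta^2)$ has exponential type at most $2\sqrt\tau$. This is the Paley--Wiener theorem for radial functions in the plane, \emph{cf.}~\cite{Gri}.

Put $U_1(z)=\int_0^a\log|z-r|\,\nu(dr)$ and $U_2=U-U_1$. Both are nondecreasing functions of $|\Im z|$ when $\Re z$ is fixed.

\medskip
\emph{Step 2: the upper bound in \eqref{twosided}.} Define $r_j\in[0,a)$ by $\nu[0,r_j]=j-1$, and let $Q(z)=\prod_{j=1}^k(z-r_j)$. Each $r_j$ is the left endpoint of an interval of $\nu$-mass one. Hence $|Q|\ge e^{U_1}$ on $[b,\infty)$. Moreover, $|\log|Q(z)|-U_1(z)|$ is at most the total variation of $r\mapsto\log|z-r|$ on $[0,a]$. For $\Im z=\delta$, this variation is at most $2\log(1+a/\delta)\le C\log M$.

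Suppose $\|f\|=1$ and $F(r_1)=\dots=F(r_k)=0$. The function $\log|F/Q|-U_2$ is subharmonic off $[b,\infty)$. It is bounded above, by \eqref{PW} and Lemma \ref{lem:pot}(b). On $[b,\infty)$ it is at most $\log|F|-U\le\log\sqrt\tau$. By the Phragm\'en--Lindel\"of principle, $|F|\le\sqrt\tau\,|Q|e^{U_2}$ everywhere. Thus for $r\ge0$,
\[
|F(r)|\le\sqrt\tau\,|Q(r+i\delta)|\,e^{U_2(r+i\delta)}\le M^Ce^{U(r+i\delta)}\le M^Ce^{U(r)}.
\]
Lemma \ref{lem:pot}(a) now gives
\[
\langle f,\cK_0f\rangle\le M^C\int_0^\infty e^{-\max(r,\cE_k)}\,dr\le M^Ce^{-\cE_k}.
\]
We imposed $k$ linear conditions on $f$, so min-max gives the first bound in \eqref{twosided}.

\medskip
\emph{Step 3: the lower bound in \eqref{twosided}.} Define $q_j>b$ by $\nu[b,q_j]=j$, and let $\Gamma(z)=e^{U_2(0)}\prod_{j\ge1}(1-z/q_j)$. The $q_j$ are right endpoints of intervals of $\nu$-mass one. Hence $\Gamma\ge e^{U_2}$ on $[0,a]$, and $|\Gamma(z)|\le\Gamma(-|z|)\le e^{U_2(-|z|)}$. In particular, $\Gamma(\zeta^2)$ has exponential type at most $2\sqrt\tau$.

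Let $\Im z=\delta$. The function $w\mapsto|1-zw|$ is convex on $[0,1/b]$, with values between $\delta/|z|$ and $1+|z|/b$. So the total variation of $r\mapsto\log|1-z/r|$ on $[b,\infty)$ is at most $2\log\{(1+|z|/b)|z|/\delta\}$. Therefore
\begin{equation}\label{Gamma}
|\Gamma(z)|\le M^C(1+|z|)^4e^{U_2(z)},\qquad\Im z=\delta .
\end{equation}

Let $F=p\,\Gamma$, where $p$ is a nonzero polynomial of degree at most $k-6$. Normalize it by $\max_{[0,a]}|F|e^{-U}=1$. Then $|p|\le e^{U_1}$ on $[0,a]$. The function $\log|(1+z)^6p(z)|-U_1(z)$ is subharmonic off $[0,a]$ and bounded above at infinity. The maximum principle gives
\[
|p(z)|\le(1+a)^6|1+z|^{-6}e^{U_1(z)}.
\]
Both $|\Gamma|$ and $U_1$ are nondecreasing in $|\Im z|$. So \eqref{Gamma} and Lemma \ref{lem:pot}(c) yield
\begin{equation}\label{strip}
|F(z)|\le M^C(1+|z|)^{-2}e^{U(z)},\qquad|\Im z|\le\delta,\quad\Re z\ge-1/2 .
\end{equation}
Since $U\le0$ on $[0,\infty)$, we get $\|F\|\le M^C$. In particular $F=\mathcal H_0f$ for some $f\in L^2(0,\tau)$.

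On $[0,a]$ we have $Fe^{-U}=Fe^{(\cE_k-r)/2}$. By \eqref{strip} and Cauchy's estimate, the derivative of this function is bounded by $M^C$. So its modulus is at least $1/2$ on a subinterval of length $M^{-C}$. Consequently
\[
\langle f,\cK_0f\rangle\ge e^{-\cE_k}\int_0^a|F|^2e^{-2U}dr\ge M^{-C}e^{-\cE_k}\|f\|^2 .
\]
This holds on a space of dimension $k-5$, which proves the second bound in \eqref{twosided}.
\end{proof}

\subsection{From the eigenvalues to the current.}

\begin{proof}[Proof of Theorem \ref{thm:current}]
Use the stirring construction \cite{Arr}, in which the labels at the two ends of each bond are exchanged at rate $1/2$. Let $\cN$ be the number of labels that start to the left of the bond $(-1,0)$ and are to its right at time $t$. The same number of labels go the other way. The current $J(t)$ is the number of initially occupied labels in the first group minus the number in the second.

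Under $\nu_\rho$ this gives $G_0(e^\theta)=E(1+\omega(\theta))^{\cN}$, as in \cite{BG}. By Lemma \ref{lem:kernel}, $\cN$ has the law of a sum of independent Bernoulli variables with parameters $\lambda_j$.

Let $\ell_k=\log(2+k^2/\tau)$. Since $s$ is increasing, Proposition \ref{prop:eig} gives
\begin{equation}\label{sumE}
\sum_{j\le k}\log\lambda_j=-\sum_{j\le k}\cE_j+O(k\ell_k)=-\tau^2\Phi(k/\tau)+O(k\ell_k).
\end{equation}
The same estimate holds for the sums over $j\le k+1$, because $\cE_{k+1}\le Ck\ell_k$.

Given the stirring, we can prescribe the occupation of all crossing labels other than $0$. This shows that each of the events $\{\pm J(t)\ge\cN-1\}$ has conditional probability at least $\varepsilon^{2\cN}$. Require the first $k+1$ Bernoulli variables to equal one, and apply Jensen's inequality to the others. We get
\[
\P(\pm J(t)\ge k)\ge E[\varepsilon^{2\cN};\cN\ge k+1]\ge\varepsilon^{2(k+1)+2\mu_0}\prod_{j\le k+1}\lambda_j .
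\]
Since $\mu_0\le\sqrt t\le k$, the lower bound follows.

For the upper bound, $|J(t)|\le\cN$. Markov's inequality gives
\[
\log P(\cN\ge k)\le-k\cE_k+\sum_{j\ge1}\log(1+e^{\cE_k}\lambda_j).
\]
By Proposition \ref{prop:eig}, each term with $j\le k$ is at most $\cE_k-\cE_j+C\ell_k$. For $j>k$, convexity gives $\cE_j\ge(j/k)\cE_k$. We also have $\ell_j\le\ell_k+2\log(j/k)$, and $\cE_k\ge c\min(k^2/\tau,k)\ge c\ell_k$ because $k\ge\sqrt t$. Hence there is $C_2$ such that $e^{\cE_k}\lambda_j\le e^{-cj/k}$ for $j>C_2k$. These terms sum to $O(k)$. Each term with $k<j\le C_2k$ is $O(\ell_k)$. The upper bound now follows from \eqref{sumE}.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Exact formulas and kernel bounds.} By reflection, $G_{-1}(z)=G_1(1/z)$. So Theorem \ref{thm:IMS} also holds for $x=-1$ if we define $D_{-1}=(1+\omega)D_1$.

\begin{lemma}\label{lem:exact}
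For $x\ge0$,
\[
\rho\,\P(X(t)=x)=[z^0]\,\frac{G_{x+1}-2G_x+G_{x-1}}{z-2+1/z},\qquad\rho\,\E[z^{J(t)}]=\frac{G_{-1}-G_0}{z-1}.
\]
\end{lemma}

\begin{proof}
We have $H_{u,x}-H_{u-1,x}=\eta_0(u)$ and $H_{u,x-1}-H_{u,x}=\eta_t(x)$. Under $\nu_\rho$, the variable $H_{u,x}$ has generating function $G_{x-u}$. Since the particles keep their order, one of them goes from $0$ to $x$ if and only if $\eta_0(0)=\eta_t(x)=1$ and $H_{0,x}=0$. Now insert
\[
\eta_0(0)=\frac{1-z^{-\eta_0(0)}}{1-1/z},\qquad\eta_t(x)=\frac{z^{\eta_t(x)}-1}{z-1}
\]
into $\E_{\nu_\rho}[\eta_0(0)\eta_t(x)z^{H_{0,x}}]$. This gives the first formula. The second follows in the same way from $J(t)=H_{-1,-1}$.
\end{proof}

Exponential tilting gives $P(S_u=x)\le Cu^{-1/2}e^{-uh(x/u)}$, and $uh(x/u)$ is nonincreasing in $u$. In the variable $p=\sqrt v$, the kernel of $\cT_x$ with respect to Lebesgue measure is
\begin{equation}\label{kpq}
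T_x(p,q)=2\sqrt{pq}\,e^{-(p-q)^2}P(S_{2pq}=x)\le Ce^{-(p-q)^2}e^{-uh(x/u)},\qquad u=2pq .
\end{equation}
Hence, by \eqref{bulk} and Schur's test,
\begin{equation}\label{small}
\mu_x\le C\sqrt t\,e^{-th(x/t)},\qquad\|\cK_x\|\le Ce^{-th(x/t)}.
\end{equation}

\subsection{A two-term expansion of the determinant.}

\begin{proposition}\label{prop:szego}
Fix $C_*>0$. Uniformly in integers $x=y\sqrt t\ge0$ with $y^2\le2\log t$, and in $\omega\in\mathbb C$ with $\Re\omega\ge-1/4$ and $|\omega|\le C_*e^{0.3y^2}$,
\[
\log D_x(\omega)=\sqrt t\,A(y,\omega)+B(\omega e^{-y^2/2})+o(1\wedge|\omega|).
\]
\end{proposition}

\begin{proof}
Let $g(\lambda)=\log(1+\omega\lambda)$, and write $\log D_x(\omega)=\tr\Pi g(\cT_x)\Pi+R(\omega)$.

\emph{Step 1: the first term.} The quantities $\tr\Pi g(\cT_x)\Pi$ and $\sqrt tA(y,\omega)$ are the integrals of $g(e^{-r})$ over $r>0$ against the densities
\[
\int_0^\tau\mathrm J_x(2\sqrt{vr})^2dv\qquad\text{and}\qquad\frac{\sqrt{t(2r-y^2)^+}}{2\pi r}.
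\]
Their Laplace transforms at $n>0$ are $E(S_u-x)^+$ and $E(\sqrt u\,Z-x)^+$, where $u=t/n$ and $Z$ is standard normal. The first is \eqref{bulk}, and the second is checked by differentiating in $n$. Since $|v|=\frac1\pi\int_\R(1-\cos v\phi)\phi^{-2}d\phi$, the difference of the two transforms is
\[
\frac1{2\pi}\int_\R\frac{\cos x\phi}{\phi^2}\big(e^{-u\phi^2/2}-e^{-u(1-\cos\phi)}\big)\,d\phi .
\]
This identity extends analytically to $\Re n>0$. For $|\phi|\le\pi$, the bracket is at most $|u|\phi^4e^{-c\phi^2\Re u}$ in modulus. The region $|\phi|>\pi$ contributes $O((\Re u)^{-1/2})$. So the difference is $O(|u|(\Re u)^{-3/2})$, which is $O(|n|^2t^{-1/2})$ for $\Re n\ge1/2$.

If $|\omega|\le1/2$, expand $g$ in a power series. The total error is $O(|\omega|t^{-1/2})$. Otherwise $|\arg\omega|\le2\pi/3$, and we use
\[
g(e^{-r})=\frac1{2\pi i}\int_{\Re n=1/2}\frac{\pi\,\omega^ne^{-nr}}{n\sin\pi n}\,dn .
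\]
The error is then $O(|\omega|^{1/2}t^{-1/2})=O(t^{-1/5})$.

\emph{Step 2: a bound on $R$.} Put $d_n=\tr\Pi\cT_x^n\Pi-\tr\cK_x^n$. With cyclic indices,
\begin{equation}\label{dn}
d_n=\int_{(0,\infty)^n}\mathbf 1\{p_1\le\sqrt\tau<\max_jp_j\}\prod_{j=1}^nT_x(p_j,p_{j+1})\,dp .
\end{equation}
Take an orthonormal eigenbasis of $\cK_x$. The spectral measure of $\cT_x$ in a basis vector has the corresponding eigenvalue as its mean, and the variances of these measures add up to $d_2$. By Taylor's formula,
\[
|R(\omega)|\le\tfrac12\,d_2\max_{[0,1]}|g''|\le2|\omega|^2d_2,\qquad\Re\omega\ge-1/2 .
\]
Insert \eqref{kpq} into \eqref{dn} with $n=2$. Where $p_2\le\frac54\sqrt\tau$ we have $u\le\frac54t$, so that $2uh(x/u)\ge0.8y^2-C$. The remaining region contributes $O(e^{-ct})$. Thus $d_2\le Ce^{-0.8y^2}$.

It follows that $R(\omega)$ is $O((1\wedge|\omega|)e^{-0.2y^2})$ in the range of the proposition. The same is true of $B(\omega e^{-y^2/2})$. Passing to subsequences, we may therefore assume that $x/\sqrt t$ has a finite limit, which we again call $y$.

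\emph{Step 3: the limit of $R$.} By the local limit theorem,
\[
T_x(\sqrt\tau+p,\sqrt\tau+q)\to\pi^{-1/2}e^{-(p-q)^2}e^{-y^2/2}.
\]
The bound \eqref{kpq} allows dominated convergence in \eqref{dn}. Integrating out the common translation of the $p_j$, we find
\[
d_n\to e^{-ny^2/2}(2\pi n)^{-1/2}E\max_{0\le j\le n}\beta_j,
\]
where $\beta$ is a standard Gaussian random walk conditioned on $\beta_0=\beta_n=0$. Its increments are exchangeable, so Kac's identity \cite{Kac} gives $E\max_j\beta_j=\sum_{j=1}^nE\beta_j^+/j$. Here $E\beta_j^+=\sqrt{j(n-j)/(2\pi n)}$. Symmetrizing under $j\mapsto n-j$, we obtain
\[
d_n\to\frac{e^{-ny^2/2}}{4\pi}\sum_{j=1}^{n-1}\frac1{\sqrt{j(n-j)}}.
\]
Thus the Taylor coefficients $(-1)^nd_n/n$ of $R$ converge to those of $B(\omega e^{-y^2/2})$. The functions $R(\omega)/\omega^2$ are uniformly bounded on $\Re\omega>-1/2$. By Vitali's theorem they converge locally uniformly there, which completes the proof.
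\end{proof}

\subsection{The saddle point: parts (i) and (iii).} For $\lambda\in(0,1]$ we have
\[
1+\lambda\omega(\theta)=(1-q+qe^\theta)(1-q+qe^{-\theta}),\qquad q(1-q)=\lambda\chi .
\]
Up to a linear function, $\Lambda(y,\cdot)$ is therefore a positive mixture of the functions $l(\theta)=\log(1-q+qe^\theta)$. In particular it is strictly convex. For real $\theta$ and $|\phi|\le\pi/3$, a direct computation gives
\[
\Re l(\theta+i\phi)\le l(\theta)-c\phi^2l''(\theta),\qquad|l'''(\theta+i\phi)|\le Cl''(\theta).
\]
With $V=\sqrt t\,\partial_\theta^2\Lambda(y,\theta)$, it follows that for $|\phi|\le\pi/3$,
\begin{equation}\label{saddle}
\begin{gathered}
\sqrt t\,\Re\{\Lambda(y,\theta+i\phi)-\Lambda(y,\theta)\}\le-cV\phi^2,\\
\sqrt t\,\{\Lambda(y,\theta+i\phi)-\Lambda(y,\theta)-i\phi\,\partial_\theta\Lambda(y,\theta)\}=-\tfrac12V\phi^2+O(V|\phi|^3).
\end{gathered}
\end{equation}
By Lemma \ref{lem:kernel}, each $G_x$ is also a product of Bernoulli factors. Hence
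\begin{equation}\label{mono}
|G_x(e^{\theta+i\phi})|\ \text{ is nonincreasing in }|\phi|\in[0,\pi].
\end{equation}

\begin{proof}[Proof of (i)]
Take $\theta=\theta_y$. Since $\partial_\theta\Lambda(y,0)=-\rho y$, we have $\theta\ge0$. For large $y$,
\[
\partial_\theta\Lambda(y,0.3y^2)\ge cy^{-2}e^{-0.2y^2}-Cye^{-0.3y^2}>0 .
\]
Hence $e^\theta\le Ce^{0.3y^2}$ for all $y$. For $y\le1$ we have $V\asymp\sqrt t$. For $y\ge1$ we use $\partial_\theta^2\Lambda\ge y(\log m)''\ge\chi ye^{-\theta}$ and $\partial_\theta^2\Lambda\le Ce^{\theta-y^2/2}+y$. In the range of (i), this gives
\begin{equation}\label{V}
ct^{1/20}\le V\le Ct .
\end{equation}

Let $\vartheta$ range over the rectangle $|\Re\vartheta-\theta|\le1$, $|\Im\vartheta|\le\pi/3$, and put $z=e^\vartheta$. Then $\omega=\omega(\vartheta)$ satisfies the hypotheses of Proposition \ref{prop:szego}. Differentiating under the integral gives
\[
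\partial_yA=-\frac1\pi\int_0^{\pi/2}\log\big(1+\omega e^{-y^2/(2\cos^2\psi)}\big)d\psi,\qquad
\partial_y^2A=\frac1\pi\int_0^\infty\frac{\omega e^{-(p^2+y^2)/2}}{1+\omega e^{-(p^2+y^2)/2}}\,dp .
\]
Both are $O(1\wedge|\omega|)$, and so is the $y$-derivative of $B(\omega e^{-y^2/2})$. Therefore
\begin{equation}\label{ratio}
D_{x\pm1}/D_x=\exp\{\pm\partial_yA(y,\omega)+o(1\wedge|\omega|)\}.
\end{equation}
This includes $D_{-1}/D_0$, because $\partial_yA(0,\omega)=-\frac12\log(1+\omega)$.

We have $z-2+1/z=\omega/\chi=4\sinh^2(\vartheta/2)$, and $1\wedge|\omega|^{-1}\le Ce^{-\theta}$. The integrand of Lemma \ref{lem:exact} thus equals
\begin{equation}\label{integrand}
\{\Psi(\vartheta)+o(e^{-\theta})\}\exp\big\{\sqrt t\,\Lambda(y,\vartheta)+B(\omega e^{-y^2/2})\big\},\qquad
\Psi(\vartheta)=\frac{\sinh^2(\partial_y\Lambda(y,\vartheta)/2)}{\sinh^2(\vartheta/2)}.
\end{equation}
On the rectangle, $|\partial_y\Lambda|\le C(1\wedge|\vartheta|)$. So $e^\theta\Psi(\vartheta)$ and $B(\omega(\vartheta)e^{-y^2/2})$ are uniformly bounded analytic functions there, and hence are equicontinuous at $\vartheta=\theta$. Moreover $e^\theta\Psi(\theta)\ge c$, since $-\partial_y\Lambda(y,\theta)\ge-\log m(\theta)\ge c(1\wedge\theta)$.

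Now compute the coefficient $[z^0]$ by integrating over $z=e^{\theta+i\phi}$. On $|\phi|\le\pi/3$, rescale $\phi$ by $V^{-1/2}$. By \eqref{saddle}, \eqref{V}, \eqref{integrand} and dominated convergence, this arc contributes
\[
(1+o(1))\,\Psi(\theta)\,(2\pi V)^{-1/2}\exp\big\{-\sqrt t\,\cI(y)+B(\omega(\theta)e^{-y^2/2})\big\}.
\]
On the rest of the circle, $|z-2+1/z|\ge ce^\theta$. By \eqref{mono}, we may bound $|G_{x-1}|$, $|G_x|$, $|G_{x+1}|$ by their values at $\phi=\pi/3$. The contribution is $O(e^{-\theta-\sqrt t\,\cI(y)-cV})$, which is negligible. Finally, $\cI'(y)=-\partial_y\Lambda(y,\theta_y)$.
\end{proof}

\begin{proof}[Proof of (iii)]
The function $\Lambda(0,\theta)$ grows like $|\theta|^{3/2}$. So $\theta=\cJ'(k/\sqrt t)$ stays bounded, and $V\asymp\sqrt t$. For $\vartheta=\theta+i\phi$ with $|\phi|\le\pi/3$, Lemma \ref{lem:exact}, Proposition \ref{prop:szego} and \eqref{ratio} give
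\[
\E[e^{\vartheta J(t)}]=\Big\{\frac{\sqrt{m(-\vartheta)/m(\vartheta)}-1}{\rho(e^\vartheta-1)}+o(1)\Big\}\exp\big\{\sqrt t\,\Lambda(0,\vartheta)+B(\omega(\vartheta))\big\}.
\]
The fraction is analytic, and it is positive for real $\vartheta$. Multiply by $e^{-k\vartheta}$ and integrate over $\phi$ as in the proof of (i), using \eqref{saddle} and \eqref{mono}.
\end{proof}

\subsection{The far range: part (ii).}

\begin{proof}[Proof of (ii)]
For $x\ge\sqrt{\frac32t\log t}-1$, the function $xe^{-th(x/t)}$ is decreasing in $x$. At the left endpoint it is $O(t^{-1/4}\sqrt{\log t})$. By \eqref{small} and Chernoff's bound,
\begin{equation}\label{far}
\mu_x+x\|\cK_x\|+xP(S_t\ge x)\to0\quad\text{uniformly in this range.}
\end{equation}

Regard $m=1-\rho+\rho/z$ and $\omega=\chi z(1-1/z)^2$ as functions of $z$. The function $m^{x-1}(m-1)^2/\omega=\rho^2m^{x-1}/(\chi z)$ has no constant term. So Lemma \ref{lem:exact} gives
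\begin{equation}\label{Sigma}
\P(X(t)=x)=(1-\rho)(\Sigma_{x+1}-2\Sigma_x+\Sigma_{x-1}),\qquad\Sigma_x=[z^0]\,m^x\frac{D_x(\omega)-1}\omega .
\end{equation}
Let $e_n$ be the elementary symmetric functions of the eigenvalues of $\cK_x$, and let $\gamma=\rho/(1-\rho)$. Then
\[
\Sigma_x=(1-\rho)^x\sum_{n\ge0}e_{n+1}\chi^nb_n,\qquad b_n=[w^n]\,(1-w)^{2n}(1+\gamma w)^x .
\]
Put $\zeta=\rho^2x\mu_x=\chi\gamma x\mu_x$ and $t_n=\zeta^n/(n!(n+1)!)$. Then $\sum t_n=\Theta(\zeta)$ and $\sum n(n+1)t_n=\zeta\Theta(\zeta)$. A union bound over coinciding indices gives
\[
1-\binom{n+1}2\frac{\|\cK_x\|}{\mu_x}\le\frac{(n+1)!\,e_{n+1}}{\mu_x^{n+1}}\le1,\qquad
1-\binom n2\frac1x\le\frac{n!}{x^n}\binom xn\le1 .
\]
Therefore
\[
\sum_ne_{n+1}\chi^n\binom xn\gamma^n=\mu_x\Theta(\zeta)\{1+O(x\|\cK_x\|+\mu_x)\}.
\]
To replace $\binom xn\gamma^n$ by $b_n$, we use
\[
\Big|b_n-\binom xn\gamma^n\Big|\le\sum_{j=1}^n\frac{(2n)^j}{j!}\frac{(\gamma x)^{n-j}}{(n-j)!},\qquad\frac{(n+1)!}{(n+1-j)!}\ge\Big(\frac ne\Big)^j .
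\]
The resulting error is at most
\[
\mu_x\sum_{n\ge j\ge1}\frac{(2e\chi\mu_x)^j}{j!}\,t_{n-j}=\mu_x\Theta(\zeta)\big(e^{2e\chi\mu_x}-1\big).
\]
By \eqref{far}, we conclude that $\Sigma_x\sim(1-\rho)^x\mu_x\Theta(\rho^2x\mu_x)$.

The function $v\mapsto\log\Theta(v^2)$ is Lipschitz on $[0,\infty)$, with derivative $2\mathrm I_2(2v)/\mathrm I_1(2v)$. Also,
\[
|(x\pm1)\mu_{x\pm1}-x\mu_x|\le\mu_{x-1}+xP(S_t\ge x)\to0 .
\]
So the three values of $\Theta$ arising in \eqref{Sigma} are asymptotically equal. Finally,
\[
\mu_{x-1}-2(1-\rho)\mu_x+(1-\rho)^2\mu_{x+1}=P(S_t=x)+2\rho P(S_t>x)+\rho^2\mu_{x+1}.
\]
The right-hand side is at least $\rho^2\mu_{x-1}$. Hence the relative errors remain $o(1)$ after taking the second difference in \eqref{Sigma}, and (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Every rate function $I$ in the table is even and continuous, and increases strictly from $0$ to $\infty$ on $[0,\infty)$. It therefore suffices to show the following for each $\alpha>0$: the logarithms of the two tail probabilities at $\pm\alpha a_N$, divided by the decay rate, converge to $-I(\alpha)$. Let $t=TN^2$.

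\subsection{Scales beyond the diffusive one.} By Lemma \ref{lem:s},
\[
\Phi(\alpha)\sim\pi^2\alpha^3/12\quad(\alpha\to0),\qquad\Phi(\alpha)\sim\alpha^2\log\alpha\quad(\alpha\to\infty).
\]
The error term in Theorem \ref{thm:current} is negligible whenever $k/\sqrt t\to\infty$. This gives the last three rows for the current.

For the tagged particle we claim that, for large $t$ and uniformly in $x\ge\sqrt t$,
\begin{equation}\label{logX}
\log\P(X(t)=x)=-c_\rho x-th(x/t)+O(\sqrt t+\log x).
\end{equation}
Consider first the range of Theorem \ref{thm:sharp}(i). There $th(x/t)=O(\log t)$. By \eqref{V} and $\Psi(\theta_y)\asymp e^{-\theta_y}$, the logarithm of the prefactor is also $O(\log t)$. Moreover $\cI(y)=c_\rho y+O(1)$ for $y\ge1$. Indeed, $\Lambda(y,\theta)\ge-c_\rho y$ for all $\theta$, and $\Lambda(y,\log y)\le-c_\rho y+C$.

In the range of (ii), the expression in braces lies between $c(t+x)^{-1/2}e^{-th(x/t)}$ and $C\sqrt t\,e^{-th(x/t)}$. The lower bound is the local limit theorem for the tilted walk, and the upper bound follows from \eqref{small} and Chernoff's bound. Also $0\le\log\Theta(\rho^2x\mu_x)\le2\sqrt{x\mu_x}=O(t^{1/4})$. This proves \eqref{logX}.

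Summing over $x$ shows that \eqref{logX} also holds for $\P(X(t)\ge x)$. Now $th(x/t)=o(x)$ for $x\ll t$, and $th(x/t)\sim x\log(x/t)$ for $x\gg t$. The last three rows for the tagged particle follow.

\subsection{Scales up to the diffusive one.} The first two rows are known, and we indicate how they follow from the present results. Fix $L$. By Theorem \ref{thm:sharp}, for $|x|,|k|\le L\sqrt t$,
\[
\P(X(t)=x)\asymp t^{-1/4}e^{-\sqrt t\,\cI(|x|/\sqrt t)},\qquad\P(J(t)=k)\asymp t^{-1/4}e^{-\sqrt t\,\cJ(k/\sqrt t)}.
\]
By \eqref{logX} and Theorem \ref{thm:current}, values beyond $L\sqrt t$ have probability at most $e^{-cL\sqrt t}$ when $L$ is large. Near the origin,
\[
\Lambda(y,\theta)=\frac{\chi\theta^2}{\sqrt{2\pi}}-\rho y\theta+O\big((y+|\theta|)^3\big).
\]
Hence $\cJ(u)\sim\sqrt{2\pi}\,u^2/(4\chi)$ as $u\to0$, and $\cI(y)\sim\sqrt{2\pi}\,\rho y^2/(4(1-\rho))$ as $y\to0$. Summing the local estimates gives the first two rows. \qed

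\end{document}
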